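\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\AOp}{\mathbf A}\newcommand{\GOp}{\mathbf G}
\newcommand{\dint}{\mathrm d}\newcommand{\indi}{\mathbf 1}
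\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bfseries Uniqueness of the unbounded vacant component\\ for cylinders around Poisson $k$-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cylinders of radius one are placed around the flats of a stationary and isotropic Poisson process of $k$-flats in $\RR^d$, where $1\le k\le d-2$. We prove that, at every intensity, the complement of the cylinders has almost surely at most one unbounded connected component. For $k=1$ this solves the uniqueness problem for the Poisson cylinder model of Tykesson and Windisch in all dimensions $d\ge3$. As a consequence, the percolation probability is continuous away from the critical intensity. The proof plays an upper bound of Aizenman--Kesten--Newman type for the number of pivotal flats against a geometric lower bound. The latter comes from an incidence theorem for Poisson flats, which holds simultaneously for all sets of lattice points in a box. Its main term is a Riesz energy, obtained from a Blaschke--Petkantschin formula.
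\end{abstract}

\section{Introduction and statement of the results}

One of the first questions about a percolation model is how many infinite clusters it has. For Bernoulli percolation on $\ZZ^d$ there is at most one. This was shown by Aizenman, Kesten and Newman \cite{AKN}, see also \cite{GGR}, and the argument of Burton and Keane \cite{BK} extends it to all stationary models with finite energy. Uniqueness is also known for the vacant sets of the Boolean model \cite{MR}, of random interlacements \cite{Teixeira} and of Brownian interlacements \cite{MS}. The last three results rely on modifying the configuration inside a bounded window. This is impossible if the obstacles are unbounded and rigid, since the deletion of one obstacle then changes the vacant set arbitrarily far away. The same obstruction is discussed for hyperbolic hyperplanes in \cite{BGR}.

The basic example of this kind is the Poisson cylinder model of Tykesson and Windisch \cite{TW}. In every dimension $d\ge3$ its vacant set has a non-trivial phase transition \cite{TW,HST}, and its occupied set is always connected \cite{BT}. A decoupling inequality and a transience result for small intensities were obtained in \cite{AT}. To the best of our knowledge, it has remained open whether the unbounded vacant component is unique. For a lattice relative of the model, Hil\'ario and Sidoravicius \cite{HS} showed that the number of infinite clusters is $0$, $1$ or $\infty$. In this paper we prove uniqueness for the Poisson cylinder model, and more generally for cylinders around flats of any codimension at least two.

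Throughout, $d\ge3$, $k\in\{1,\ldots,d-2\}$ and $q:=d-k\ge2$. Let $\GOp(d,k)$ be the space of $k$-dimensional linear subspaces of $\RR^d$ with its invariant probability measure $\nu$. The space $\AOp(d,k)$ of $k$-flats carries the motion invariant measure
\[
\mu(\,\cdot\,):=\int_{\GOp(d,k)}\int_{L^\perp}\indi\{L+y\in\cdot\,\}\,\dint y\,\nu(\dint L).
\]
For $u>0$ let $\eta$ be a Poisson process on $\AOp(d,k)$ with intensity measure $u\mu$, which we regard as a random set of flats. For a flat $E$ and a locally finite set $\xi$ of flats put
\[
Z(E):=\{x\in\RR^d:\dist(x,E)\le1\},\qquad V(\xi):=\RR^d\setminus\bigcup_{E\in\xi}Z(E).
\]
We call $Z(E)$ the \textbf{cylinder} around $E$ and the open set $V(\eta)$ the \textbf{vacant set}. The model of \cite{TW} is the case $k=1$.

\begin{theorem}[Uniqueness]\label{thm:main}
Let $d\ge3$, $k\in\{1,\ldots,d-2\}$ and $u>0$. Then, almost surely, $V(\eta)$ has at most one unbounded connected component.
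\end{theorem}

Let $\vartheta(u)$ be the probability that the origin lies in an unbounded component of $V(\eta)$, and let $u_*:=\sup\{u>0:\vartheta(u)>0\}$, where $\sup\varnothing:=0$. We write $x\leftrightarrow y$ if $x$ and $y$ lie in the same component of $V(\eta)$.

\begin{corollary}[Long range order and continuity]\label{cor:main}
Let $d\ge3$ and $k\in\{1,\ldots,d-2\}$.
\begin{itemize}
\item[{\rm(i)}] The number of unbounded components of $V(\eta)$ is almost surely $1$ if $\vartheta(u)>0$, and almost surely $0$ otherwise.
\item[{\rm(ii)}] For every $u>0$ we have $\PP(0\leftrightarrow x)\to\vartheta(u)^2$, as $\|x\|\to\infty$.
\item[{\rm(iii)}] The function $\vartheta$ is continuous on $(0,\infty)\setminus\{u_*\}$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} holds at every intensity, including $u_*$. We do not decide whether $\vartheta(u_*)=0$.
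\item[(ii)] For $k=1$ one has $0<u_*<\infty$ by \cite{TW,HST}. We check in Remark \ref{rem:positive} that $u_*>0$ whenever $d-k\ge3$. The positivity of $u_*$ for $k=d-2\ge2$ is not addressed here.
\item[(iii)] Isotropy enters the proof of Theorem \ref{thm:main} only through upper bounds for the measure of sets of flats and through general position. Hence the same proof applies to every translation invariant intensity measure that is bounded by a multiple of $\mu$. It does not apply to the model of \cite{HS}, which has only finitely many directions.
\end{itemize}
\end{remark}

Our starting point is an idea of Betken, Hug and Th\"ale \cite{BHT}. They use a Blaschke--Petkantschin formula to write second moments of section volumes as Riesz energies, and in this way find the windows in which functionals of Poisson flats have maximal variance. In Euclidean space their formula \cite[Theorem 1.8 and Corollary 5.7]{BHT}, for which see also \cite[Lemma 5.5]{Gardner}, gives
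\begin{equation}\label{eq:BP}
\int_{\AOp(d,k)}\cH^k(E\cap W)\,\cH^k(E\cap W')\,\mu(\dint E)=\frac{\omega_k}{\omega_d}\int_W\int_{W'}\|x-y\|^{-q}\,\dint x\,\dint y
\end{equation}
for Borel sets $W,W'\subset\RR^d$. Here $\cH^k$ is the $k$-dimensional Hausdorff measure and $\omega_j$ is the surface area of the unit sphere in $\RR^j$. Thus a set of small energy meets a typical flat only in a small part.

This is relevant to uniqueness for the following reason. If there are two unbounded components, then there is a positive density of places at which two of them can be joined by deleting a single flat. The method of \cite{AKN,GGR} can be adapted to show that few flats are pivotal in this way for a given component. This is not yet a contradiction, because one flat may serve very many places. Formula \eqref{eq:BP} would exclude this if the component were independent of the flats, but a component may well follow the cylinders that bound it. We therefore need a form of the second moment bound that holds for all sets at once. For a finite set $A\subset\ZZ^d$ with cardinality $|A|$, define its Riesz energy by
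\[
I(A):=\sum_{x,y\in A}(1+\|x-y\|)^{-q}.
\]

\begin{theorem}[Incidence bound for Poisson flats]\label{thm:inc}
There is a constant $K$, depending only on $d$ and $u$, with the following property. Let $n\ge3$ be an integer and $\varrho\ge1$. Then, with probability at least $1-1/(n-1)$,
\[
\big|\{(x,E)\in A\times\cF:\dist(x,E)\le\varrho\}\big|\le K\Big(|\cF|+\varrho^{q}\sqrt{|\cF|\,I(A)}+|A|(\log n)^2\Big)
\]
simultaneously for all $A\subset\{0,\ldots,n-1\}^d$ and all finite $\cF\subset\eta$.
\end{theorem}

The last term allows each point of $A$ to lie near a few flats which have been used to select $A$. To overcome it, we shall produce places with many pivotal flats. This is where the assumption $q\ge2$ is essential.

\section{Preliminaries and preparations}

\subsection{Notation}

We write $\BB(x,\varrho)$ for the closed ball with centre $x$ and radius $\varrho$, and $\xi\setminus E$ for $\xi\setminus\{E\}$. For $W\subset\RR^d$ let
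\[
[W]:=\{E\in\AOp(d,k):Z(E)\cap W\ne\varnothing\}.
\]
The letter $K$ stands for positive constants, which may change from line to line and depend only on $d$ and $u$, unless stated otherwise. If $Q$ is a cube of side length $R\ge1$, then $\mu([Q])\le KR^q$ by the definition of $\mu$. We use the Mecke formula \cite[Chapter 4]{LP} in the form
\begin{equation}\label{eq:Mecke}
\EE\sum_{(E_1,\ldots,E_m)\in\eta^m_{\ne}}f\big(E_1,\ldots,E_m,\eta\setminus\{E_1,\ldots,E_m\}\big)=u^m\int\EE f(E_1,\ldots,E_m,\eta)\,\mu^m(\dint(E_1,\ldots,E_m)),
\end{equation}
where $f\ge0$ is measurable and $\eta^m_{\ne}$ is the set of $m$-tuples of distinct flats of $\eta$.

Except in Section \ref{sec:inc}, $n\ge4$ is a power of two. The relation $f\lesssim g$ means that $f\le K(\log n)^Kg$. Put $\Lambda:=[0,n]^d$ and $\Gamma:=\{0,\ldots,n-1\}^d$. The \textbf{cell} of $x\in\Gamma$ is the closed cube $\sigma_x:=x+[0,1]^d$. Let $\cD$ be the family of closed dyadic cubes $Q\subset\Lambda$ with side length $R_Q\in\{1,2,4,\ldots,n\}$, so that $|\cD|\le2n^d$. For $A\subset\Gamma$ and $Q\in\cD$ put
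\[
|A|_Q:=|\{x\in A:\sigma_x\subset Q\}|,\qquad \cS(A):=\bigcup_{x\in A}[\sigma_x].
\]

Let $\cC(\xi)$ be the set of connected components of $V(\xi)\cap\Lambda$. These are relatively open in $\Lambda$. For $C\in\cC(\xi)$ let $\Gamma(C):=\{x\in\Gamma:\sigma_x\cap C\ne\varnothing\}$. Any function of subsets of $\Gamma$ is applied to $C$ by applying it to $\Gamma(C)$. In particular, $|C|$ is the number of cells meeting $C$, and $|C|_Q$ and $\cS(C)$ are defined.

\subsection{Riesz energies}

\begin{lemma}\label{lem:two}
For $x,y\in\RR^d$ and $\varrho\ge1$,
\[
\mu\big(\{E:\dist(x,E)\le\varrho,\ \dist(y,E)\le\varrho\}\big)\le K\varrho^{2q}(1+\|x-y\|)^{-q}.
\]
\end{lemma}

\begin{proof}
Each flat in this set meets both $W:=\BB(x,2\varrho)$ and $W':=\BB(y,2\varrho)$ in a set containing a $k$-dimensional ball of radius $\varrho$. By \eqref{eq:BP}, the measure is therefore at most
\[
K\varrho^{-2k}\int_W\int_{W'}\|a-b\|^{-q}\,\dint a\,\dint b\le K\varrho^{2d-2k}(\varrho+\|x-y\|)^{-q}.
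\]
For $\|x-y\|>8\varrho$ the last step follows from $\|a-b\|\ge\|x-y\|/2$, and otherwise it follows by scaling, since $q<d$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $A\subset\Gamma$ and $T>0$. If $|A|_Q\le TR_Q^q$ for all $Q\in\cD$, then $I(A)\le KT|A|\log n$.
\end{lemma}

\begin{proof}
Let $R$ range over $\{1,2,4,\ldots,n\}$. Considering the least $R$ with $\|x-y\|_\infty<R$, we see that
\[
(1+\|x-y\|)^{-q}\le2^q\sum_RR^{-q}\,\indi\{\|x-y\|_\infty<R\},\qquad x,y\in\Gamma.
\]
If $\|x-y\|_\infty<R$, then $\sigma_x$ and $\sigma_y$ lie in equal or adjacent dyadic cubes of side length $R$. By the Cauchy--Schwarz inequality, the number of such pairs in $A\times A$ is at most $3^d\sum_{Q:R_Q=R}|A|_Q^2\le3^dTR^q|A|$. Now sum over $R$.
\end{proof}

\subsection{Counting components}

For $x\in\Gamma$ let $N_x(\xi):=|\xi\cap[\sigma_x]|$.

\begin{lemma}\label{lem:Milnor}
There is a constant $K_0=K_0(d)$ such that at most $b_x(\xi):=K_0(1+N_x(\xi))^{d+1}$ members of $\cC(\xi)$ meet $\sigma_x$.
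\end{lemma}

\begin{proof}
It suffices to count the components of $V(\xi)\cap\operatorname{int}\sigma_x$. Let $P$ be the product of the quadratic polynomials $\dist(\,\cdot\,,E)^2-1$, $E\in\xi\cap[\sigma_x]$, and of $2d$ affine functions defining the facets of $\sigma_x$. The components in question are components of $\{P\ne0\}$, and this set is homeomorphic to $\{(y,s)\in\RR^{d+1}:sP(y)=1\}$. By Milnor's theorem \cite{Milnor}, the zero set of a polynomial of degree at most $D$ on $\RR^{d+1}$ has at most $D(2D-1)^d$ components. Here we can take $D=2N_x(\xi)+2d+1$.
\end{proof}

We abbreviate $N_x:=N_x(\eta)$, $b_x:=b_x(\eta)$ and $b:=\max_{x\in\Gamma}b_x$. Each $N_x$ is Poisson distributed with mean at most $K$, so that $\PP(\max_xN_x>s)\le Kn^de^{-s}$. Hence
\begin{equation}\label{eq:b}
\EE b_x\le K,\qquad \EE[N_xb_x]\le K,\qquad \EE b^2\lesssim1,\qquad\text{and}\qquad\sum_{C\in\cC(\eta)}|C|_Q\le bR_Q^d\quad\text{for }Q\in\cD.
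\end{equation}

\subsection{Pivotal flats}

A set of flats is in \textbf{general position} if for any $m$ distinct members, with direction spaces $L_1,\ldots,L_m$, the space $L_1^\perp+\ldots+L_m^\perp$ has dimension $\min\{d,mq\}$. Independent uniform subspaces have this property almost surely. Thus, by \eqref{eq:Mecke}, $\eta$ is almost surely in general position. For $m$ flats in general position we have the following two facts.
\begin{itemize}
\item[(G1)] If $mq\le d$, then the flats have a common point.
\item[(G2)] If $mq\ge d$, then for each $a>0$ the set of points within distance $a$ of all the flats is bounded.
\end{itemize}

\begin{lemma}\label{lem:finite}
If $\xi$ is a finite set of flats in general position, then $V(\xi)$ has at most one unbounded component.
\end{lemma}

\begin{proof}
Let $\xi=\{E_1,\ldots,E_m\}$ with $m\ge1$ and direction spaces $L_i$, and consider the convex functions $f_i:=\dist(\,\cdot\,,E_i)$. For each $J\subset\{1,\ldots,m\}$ with $|J|q\le d$, use (G1) to fix a point $y_J\in\bigcap_{i\in J}E_i$, where $y_\varnothing:=0$. Let $a:=1+\max_{i,J}f_i(y_J)$ and $J(x):=\{i:f_i(x)\le a\}$.

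By (G2), each unbounded component of $V(\xi)$ contains a point $x$ with $|J(x)|q\le d$. Put $y:=y_{J(x)}$ and $v:=x-y$. We have $f_i(x)>f_i(y)$ for every $i$. Indeed, $f_i(x)>1>0=f_i(y)$ for $i\in J(x)$, and $f_i(x)>a>f_i(y)$ for the other $i$. By convexity, $s\mapsto f_i(y+sv)$ is increasing and unbounded on $[1,\infty)$. Hence the ray $\{y+sv:s\ge1\}$ lies in the component of $x$, and $v\notin L_i$ for all $i$.

Consider two such rays, with data $(y,v)$ and $(y',v')$. Since $q\ge2$, there is a path $\gamma:[0,1]\to\RR^d\setminus\bigcup_iL_i$ from $v$ to $v'$. It has positive distance from each $L_i$. For large $s$, the path $\tau\mapsto(1-\tau)y+\tau y'+s\gamma(\tau)$ therefore lies in $V(\xi)$, and it joins the two rays.
\end{proof}

Given $a,a'\in\QQ^d$ and $\rho,\rho'\ge1$, we call $z\in\ZZ^d$ a \textbf{junction} if $z+a$ and $z+a'$ lie in different unbounded components of $V(\eta)$, and there are distinct flats $E_1,\ldots,E_d\in\eta$ with the following properties.
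\begin{itemize}
\item[(J1)] For each $i$, the points $z+a$ and $z+a'$ are joined by a path in $V(\eta\setminus E_i)\cap\BB(z,\rho)$.
\item[(J2)] Every point within distance $\rho+1$ of all of $E_1,\ldots,E_d$ lies in $\BB(z,\rho')$.
\end{itemize}

\begin{proposition}\label{prop:junction}
Suppose that, with positive probability, $V(\eta)$ has at least two unbounded components. Then there are $a,a',\rho,\rho'$ such that $0$ is a junction with positive probability.
\end{proposition}

\begin{proof}
Call a configuration $\xi$ \emph{separating} if $a$ and $a'$ lie in different unbounded components of $V(\xi)$. Since components are open, we can fix $a,a'\in\QQ^d$ such that $\eta$ is separating with positive probability. A flat $E$ of a separating configuration $\xi$ is \emph{pivotal} if $a$ and $a'$ are connected in $V(\xi\setminus E)$.

Let $\xi_0$ be locally finite, separating and in general position. We claim that for each $j\ge0$ one can delete finitely many flats from $\xi_0$ to obtain a separating configuration $\xi_j$ with $j$ distinct pivotal flats $E_1,\ldots,E_j$. Suppose that this has been done for some $j$. Both $a$ and $a'$ lie in unbounded components of $V(\{E_1,\ldots,E_j\})$. By Lemma \ref{lem:finite} they are joined by a path which avoids $Z(E_1),\ldots,Z(E_j)$. Only finitely many cylinders of $\xi_j$ meet this path, and we delete their flats one by one. During this procedure the components of $a$ and $a'$ can only grow, and at the end they coincide. Let $\xi_{j+1}$ be the last separating configuration, and let $E_{j+1}$ be the flat which is deleted next. Then $E_{j+1}$ is pivotal in $\xi_{j+1}$. The flats $E_1,\ldots,E_j$ have not been deleted, and they remain pivotal because $\xi_{j+1}\subset\xi_j$. This proves the claim.

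Let $\mathcal B$ be the set of separating configurations with at least $d$ pivotal flats. If $\PP(\eta\in\mathcal B)=0$, then \eqref{eq:Mecke} shows that almost surely no configuration obtained from $\eta$ by finitely many deletions belongs to $\mathcal B$. This contradicts the claim, so $\PP(\eta\in\mathcal B)>0$. Finally, since paths are bounded, (J1) holds with positive probability if $\rho$ is large. By (G2) we can then choose $\rho'$ such that (J1) and (J2) hold together with positive probability.
\end{proof}

\section{Proof of Theorem \ref{thm:inc}}\label{sec:inc}

The proof combines Lemma \ref{lem:two} with random sampling in the spirit of Clarkson and Shor \cite{CS}. For $A\subset\Gamma=\{0,\ldots,n-1\}^d$ and a flat $E$ put
\[
A(E):=|\{x\in A:\dist(x,E)\le\varrho\}|,\qquad\cW(A):=\{E:A(E)\ge2\}.
\]
A Poisson random variable $Y$ with mean $m$ satisfies $\PP(Y>2m+s)\le e^{(e-1)m-2m-s}\le e^{-s}$. Let $\Omega$ be the event that
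\begin{equation}\label{eq:Omega}
|\eta\cap\cW(A')|\le2u\mu(\cW(A'))+(d+1)|A'|\log n\qquad\text{for all }A'\subset\Gamma.
\end{equation}
There are at most $n^{dj}$ subsets of $\Gamma$ with $j$ elements, so $\PP(\Omega^c)\le\sum_{j\ge1}n^{-j}=1/(n-1)$.

Fix a realization of $\eta$ in $\Omega$, a set $A\subset\Gamma$ and a power of two $s\ge2$. Form a random subset $A'$ of $A$ by keeping each point independently with probability $1/s$. Then $A'$ has expected size $|A|/s$. The measure $\mu(\cW(A'))$ is at most the sum, over pairs of distinct points of $A'$, of the measures in Lemma \ref{lem:two}. Hence its expectation is at most $K\varrho^{2q}I(A)/s^2$.

If $A(E)\ge s$, choose two disjoint groups of $s/2$ points of $A$ within distance $\varrho$ of $E$. Independently, each group meets $A'$ with probability at least $1-e^{-1/2}>1/3$. So $E\in\cW(A')$ with probability at least $1/9$. Averaging \eqref{eq:Omega} over $A'$, we obtain
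\begin{equation}\label{eq:rich}
|\{E\in\eta:A(E)\ge s\}|\le K\Big(\frac{\varrho^{2q}I(A)}{s^2}+\frac{|A|\log n}{s}\Big).
\end{equation}

Now let $\cF\subset\eta$ be finite and non-empty, and let $s_0\ge2$ be a power of two. The flats with $A(E)<s_0$ contribute at most $s_0|\cF|$ to the number $\sum_{E\in\cF}A(E)$ of incidences. We group the other flats according to the power of two $s\in[s_0,n^d]$ with $s\le A(E)<2s$. Then \eqref{eq:rich} gives
\[
\sum_{E\in\cF}A(E)\le s_0|\cF|+K\frac{\varrho^{2q}I(A)}{s_0}+K|A|(\log n)^2.
\]
The theorem follows if we take for $s_0$ the least power of two which is at least $\max\{2,\varrho^q\sqrt{I(A)/|\cF|}\}$.\qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Concentration for all components}

For a family $\cQ\subset\cD$ let $[\cQ]:=\bigcup_{Q\in\cQ}[Q]$. For $C\in\cC(\eta)$ define
\[
m(C,\cQ):=u\mu(\cS(C)\cap[\cQ]),\qquad h(C,\cQ):=|\eta\cap\cS(C)\cap[\cQ]|-m(C,\cQ).
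\]
The next lemma adapts to our setting the large deviation estimate for clusters which underlies \cite{AKN,GGR}.

\begin{lemma}\label{lem:conc}
For each $\lambda\in(0,1]$ there is a random variable $X\ge1$ with $\EE X^2\le K(\log n)^2$ such that, almost surely,
\[
h(C,\cQ)\le\lambda\,m(C,\cQ)+\lambda^{-1}|\cQ|\,X\qquad\text{for all }C\in\cC(\eta)\text{ and all }\cQ\subset\cD.
\]
\end{lemma}

\begin{proof}
For non-empty $A\subset\Gamma$ let $\chi_A(\xi)$ be the number of $C\in\cC(\xi)$ with $\Gamma(C)=A$. We first show that $\chi_A(\xi)$ depends only on $\xi\cap\cS(A)$. Consider the closed sets $U:=\bigcup_{x\in A}\sigma_x$ and $U':=\bigcup_{x\in\Gamma\setminus A}\sigma_x$. Every $C$ counted by $\chi_A(\xi)$ is a component of $V(\xi)\cap U$ which meets all cells of $A$ and misses $U'$. Conversely, a component of $V(\xi)\cap U$ which misses $U'$ is both closed and open in $V(\xi)\cap\Lambda$, so it belongs to $\cC(\xi)$. Thus $\chi_A(\xi)$ is determined by $V(\xi)\cap U$, and hence by $\xi\cap\cS(A)$.

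Fix $\cQ$, and let $\eta'$ be a Poisson process whose intensity measure is $e^\lambda u\mu$ on $[\cQ]$ and $u\mu$ elsewhere. The law of $\eta'\cap\cS(A)$ has the density
\[
\xi\mapsto\exp\big(\lambda|\xi\cap[\cQ]|-(e^\lambda-1)u\mu(\cS(A)\cap[\cQ])\big)
\]
with respect to the law of $\eta\cap\cS(A)$. Since $e^\lambda-1\le\lambda+\lambda^2$, summation over $A$ yields
\[
\EE\sum_{C\in\cC(\eta)}e^{\lambda h(C,\cQ)-\lambda^2m(C,\cQ)}\le\sum_A\EE\chi_A(\eta')=\EE|\cC(\eta')|\le\sum_{x\in\Gamma}\EE b_x(\eta')\le Kn^d.
\]
Here $K$ does not depend on $\lambda$ or $\cQ$, because the intensity measure of $\eta'$ is at most $eu\mu$. Now put
\[
Y:=\sum_{\varnothing\ne\cQ\subset\cD}(2|\cD|)^{-|\cQ|}\sum_{C\in\cC(\eta)}e^{\lambda h(C,\cQ)-\lambda^2m(C,\cQ)},\qquad X:=\log(e+Y)+\log(2|\cD|).
\]
The coefficients $(2|\cD|)^{-|\cQ|}$ sum to at most $e^{1/2}-1<1$, so $\EE Y\le Kn^d$. As $y\mapsto(\log(e+y))^2$ is concave on $[0,\infty)$, we get $\EE X^2\le K(\log n)^2$. Each summand of $Y$ is at most $Y$, which gives $\lambda h(C,\cQ)-\lambda^2m(C,\cQ)\le|\cQ|X$ for $\cQ\ne\varnothing$. For $\cQ=\varnothing$ the assertion is trivial.
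\end{proof}

\subsection{Upper bounds for the number of pivotal flats}

We use two kinds of weights to express that a component is large. For a flat $E$, a set $A\subset\Gamma$ and $T\in[1,n^k]$ let
\begin{align*}
w_*(E,A)&:=\min\{1,4|A|/n\},\\
w_T(E,A)&:=\min\Big\{1,\ \max\Big\{\frac{|A|_Q}{TR_Q^q}:Q\in\cD,\ R_Q^k\ge T,\ E\in[Q]\Big\}\Big\},
\end{align*}
where $\max\varnothing:=0$. The first weight measures size only, and plays a role similar to that of the ghost field in \cite{Hutchcroft}. The second one detects a dense part of $A$ close to $E$. Each of these weights $w$ is increasing in $A$ and satisfies
\begin{equation}\label{eq:sub}
w(E,A\cup A')\le w(E,A)+w(E,A'),\qquad w(E,A)\le|A|/S,
\end{equation}
where $S=n/4$ for $w=w_*$ and $S=T^{1+q/k}$ for $w=w_T$.

Let $\Pi(w)$ be the number of pairs $(E,C)\in\eta\times\cC(\eta)$ for which there is another component $C'\in\cC(\eta)$ such that $w(E,C)=w(E,C')=1$ and such that $C$ and $C'$ are contained in the same member of $\cC(\eta\setminus E)$.

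\begin{proposition}\label{prop:AKN}
We have $\EE\Pi(w_*)\lesssim n^{d-1/2}$ and, uniformly in $T\in[1,n^k]$,
\[
\EE\Pi(w_T)\lesssim n^d\,T^{-1-q/(2k)}.
\]
\end{proposition}

\begin{proof}
Let $w$ be one of the weights, and define
\[
F(E,\xi):=\sum_{C\in\cC(\xi)}\indi\{E\in\cS(C)\}\,w(E,C).
\]

\emph{Step 1: The effect of deleting a flat.} Fix $E\in\eta$. Each member of $\cC(\eta)$ is contained in a unique $D\in\cC(\eta\setminus E)$. If $D$ misses $Z(E)$, then $D\in\cC(\eta)$, and it contributes equally to $F(E,\eta)$ and to $F(E,\eta\setminus E)$.

Suppose that $D$ meets $Z(E)$, so that $E\in\cS(D)$. Let $C_1,\ldots,C_j$, with $j\ge0$, be the members of $\cC(\eta)$ contained in $D$. Each $C_i$ is a proper, relatively open subset of the connected set $D$, and it is closed in $D\setminus Z(E)$. Hence the closure of $C_i$ meets $Z(E)$. As cells are closed, this gives $E\in\cS(C_i)$. So the contribution of $D$ to $F(E,\eta)-F(E,\eta\setminus E)$ is
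\[
\Delta_D:=\sum_{i=1}^jw(E,C_i)-w(E,D).
\]
Let $A_D:=\{x\in\Gamma(D):E\in[\sigma_x]\}$. Then $\Gamma(D)\subset A_D\cup\bigcup_i\Gamma(C_i)$, and \eqref{eq:sub} shows that $\Delta_D\ge-|A_D|/S$. If exactly $f\ge2$ of the $C_i$ have weight one, then $\Delta_D\ge f-1\ge f/2$. Moreover, by Lemma \ref{lem:Milnor}, a given cell $\sigma_x$ meets at most $b_x(\eta\setminus E)\le b_x$ of the sets $D$. Summing over $D$ and $E$, we obtain
\begin{equation}\label{eq:gain}
\sum_{E\in\eta}\big(F(E,\eta)-F(E,\eta\setminus E)\big)\ge\frac12\Pi(w)-\frac1S\sum_{x\in\Gamma}N_xb_x.
\end{equation}

\emph{Step 2: The Mecke formula.} By \eqref{eq:Mecke}, $\EE\sum_{E\in\eta}F(E,\eta\setminus E)=u\int\EE F(E,\eta)\,\mu(\dint E)$. All expectations here are finite by Lemma \ref{lem:Milnor}. Thus the left side of \eqref{eq:gain} has the same expectation as
\[
H(w):=\sum_{C\in\cC(\eta)}\Big(\sum_{E\in\eta\cap\cS(C)}w(E,C)-u\int_{\cS(C)}w(E,C)\,\mu(\dint E)\Big).
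\]
Together with \eqref{eq:b}, this gives
\begin{equation}\label{eq:PiH}
\EE\Pi(w)\le2\,\EE H(w)+Kn^d/S.
\end{equation}
For both weights, the last term is within the asserted bound. It remains to estimate $H(w)$.

\emph{Step 3: The weight $w_*$.} This weight does not depend on $E$, and $\cS(C)\subset[\Lambda]$. We apply Lemma \ref{lem:conc} with $\lambda=n^{-1/2}$ and $\cQ=\{\Lambda\}$. Since $m(C,\cQ)\le K|C|$, we get
\[
H(w_*)\le\sum_{C\in\cC(\eta)}\min\{1,4|C|/n\}\big(K\lambda|C|+\lambda^{-1}X\big)\le KXn^{-1/2}\sum_{C\in\cC(\eta)}|C|\le KXb\,n^{d-1/2}.
\]
By \eqref{eq:b} and the Cauchy--Schwarz inequality, $\EE[Xb]\lesssim1$. This proves the first bound.

\emph{Step 4: The weights $w_T$.} For $s\in(0,1)$ put
\[
\cQ_s(C):=\{Q\in\cD:R_Q^k\ge T,\ |C|_Q>sTR_Q^q\}.
\]
Then $w_T(E,C)=\int_0^1\indi\{E\in[\cQ_s(C)]\}\,\dint s$, and hence $H(w_T)=\sum_C\int_0^1h(C,\cQ_s(C))\,\dint s$. We apply Lemma \ref{lem:conc} with $\lambda=T^{-q/(2k)}$. Every $Q\in\cQ_s(C)$ satisfies $\mu([Q])\le KR_Q^q$ and $\lambda^{-1}\le\lambda R_Q^q$. Therefore
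\[
h(C,\cQ_s(C))\le KX\lambda\sum_{Q\in\cQ_s(C)}R_Q^q.
\]
A given cube $Q$ belongs to $\cQ_s(C)$ only if $s<|C|_Q/(TR_Q^q)$. Integrating over $s$ and using \eqref{eq:b}, we find that
\[
H(w_T)\le\frac{KX\lambda}T\sum_{Q\in\cD}\sum_{C\in\cC(\eta)}|C|_Q\le\frac{KXb\lambda}T\,n^d\log n.
\]
Since $\EE[Xb]\lesssim1$, the second bound follows from \eqref{eq:PiH}.
\end{proof}

\subsection{Completion of the proof}

Suppose that Theorem \ref{thm:main} fails. Fix $a,a',\rho,\rho'$ as in Proposition \ref{prop:junction}. By stationarity, each $z\in\ZZ^d$ is a junction with the same probability $p>0$. From now on constants may also depend on $\rho$ and $\rho'$, and $n$ is large.

For each junction $z$ choose one set of $d$ flats satisfying (J1) and (J2), and call these the flats of $z$. Their cylinders meet $\BB(z,\rho)$, since each of them blocks a path from (J1). If two junctions $z,z'$ have the same set of flats, then (J2) gives $\|z-z'\|\le\rho'$. So a given set of $d$ flats belongs to at most $K_1:=(2\rho'+1)^d$ junctions.

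Let $r$ be the power of two with
\[
(\log n)^{3d+1}\le r<2(\log n)^{3d+1}.
\]
A \textbf{block} is a cube $B\in\cD$ of side length $r$ which is contained in $[n/4,3n/4]^d$. Let $J$ be the number of junctions $z$ for which $\BB(z,\rho)$ is contained in a block. There are $(n/(2r))^d$ blocks, and each of them contains the balls $\BB(z,\rho)$ of at least $(r/2)^d$ lattice points $z$. Hence
\begin{equation}\label{eq:Jlower}
\EE J\ge p\,(n/4)^d.
\end{equation}
We shall show that $\EE J=o(n^d)$.

\emph{Step 1: Assigning junctions to components.} For $C\in\cC(\eta)$ and a block $B$ define
\[
M(C,B):=\max\{|C|_Q/R_Q^q:Q\in\cD,\ Q\supset B\}\le n^k.
\]
Consider a junction $z$ counted by $J$, and let $B$ be its block. The points $z+a$ and $z+a'$ lie in two different members $C,C'$ of $\cC(\eta)$. We label them so that $M(C,B)\le M(C',B)$, and we \emph{assign} $z$ to the pair $(C,B)$. Both $C$ and $C'$ reach the boundary of $\Lambda$, because $z+a$ and $z+a'$ lie in unbounded components of $V(\eta)$. It follows that
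\begin{equation}\label{eq:long}
|C|\ge n/4,\qquad|C'|\ge n/4,
\end{equation}
and that $C$ meets the boundary of $B$.

Let $\Gamma_\partial$ be the set of $x\in\Gamma$ such that $\sigma_x$ lies in a block and touches the boundary of that block. Then $|\Gamma_\partial|\le2dn^d/r$. By Lemma \ref{lem:Milnor}, at most $\sum_{x\in\Gamma_\partial}b_x$ pairs $(C,B)$ receive a junction. Call a pair \textbf{rich} if it receives more than $K_1(\log n)^{3d}$ junctions, and let $\cR$ be the set of rich pairs. No pair receives more than $r^d$ junctions, so
\begin{equation}\label{eq:Jupper}
J\le K_1(\log n)^{3d}\sum_{x\in\Gamma_\partial}b_x+r^d|\cR|.
\end{equation}
A family of $f$ flats has at most $f^d$ subsets of size $d$. Hence the junctions assigned to a rich pair have, taken together, at least $(\log n)^3$ different flats.

\emph{Step 2: Rich pairs have many flats.} Put $\cT:=\{2^jn^{1/4}:j\ge0\}\cap[1,n^k]$. We say that a rich pair $(C,B)$ has
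\begin{itemize}
\item type $*$ if $M(C,B)<n^{1/4}$,
\item type $T\in\cT$ if $T\le M(C,B)<2T$.
\end{itemize}
Every rich pair has exactly one type. Fix a component $C$ and a type. If the type is $*$, set $T:=n^{1/4}$, so that in all cases $M(C,B)<2T$. Let $A\subset\Gamma$ be the set of lower corners of those blocks $B$ for which $(C,B)$ is a rich pair of the given type. Let $\cF$ be the set of all flats of the junctions assigned to these pairs.

We check that $|A|_Q\le2TR_Q^q$ for all $Q\in\cD$. If $R_Q<r$, then $|A|_Q\le1$. If $R_Q\ge r$ and $|A|_Q>0$, then $Q$ contains exactly $|A|_Q$ of the selected blocks. Each of them contains a cell meeting $C$. For any one of these blocks $B$ we thus have
\[
|A|_Q\le|C|_Q\le M(C,B)R_Q^q<2TR_Q^q.
\]
Lemma \ref{lem:energy} now gives $I(A)\lesssim T|A|$.

Let $\Omega$ be the event of Theorem \ref{thm:inc} for $\varrho:=r\sqrt d+1$, and note that $\varrho\lesssim1$. By Step 1, each point of $A$ is within distance $\varrho$ of at least $(\log n)^3$ flats of $\cF$. On $\Omega$ we therefore have
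\[
|A|(\log n)^3\le K\Big(|\cF|+\varrho^q\sqrt{|\cF|\,I(A)}+|A|(\log n)^2\Big).
\]
For large $n$ the last term can be absorbed into the left side. This leaves $|A|\lesssim|\cF|+\sqrt{|\cF|\,T|A|}$, and since $T\ge1$,
\begin{equation}\label{eq:many}
|A|\lesssim T|\cF|\qquad\text{on }\Omega.
\end{equation}

\emph{Step 3: These flats are counted by $\Pi$.} Let $E\in\cF$ be a flat of a junction assigned to $(C,B)$, and let $C'$ be the other component of this junction. By (J1), $C$ and $C'$ are contained in the same member of $\cC(\eta\setminus E)$.

If the type is $*$, then $w_*(E,C)=w_*(E,C')=1$ by \eqref{eq:long}. Suppose that the type is $T\in\cT$. Then $M(C',B)\ge M(C,B)\ge T$. So there is a cube $Q\supset B$ in $\cD$ with $|C'|_Q\ge TR_Q^q$. As $|C'|_Q\le R_Q^d$, this cube satisfies $R_Q^k\ge T$, and we also have $E\in[B]\subset[Q]$. Hence $w_T(E,C')=1$, and in the same way $w_T(E,C)=1$.

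Thus $(E,C)$ is counted by $\Pi(w_*)$ in the first case and by $\Pi(w_T)$ in the second. Summing \eqref{eq:many} over all components and types, we arrive at
\begin{equation}\label{eq:R}
|\cR|\lesssim n^{1/4}\,\Pi(w_*)+\sum_{T\in\cT}T\,\Pi(w_T)\qquad\text{on }\Omega.
\end{equation}

\emph{Step 4: Conclusion.} By Proposition \ref{prop:AKN}, the expectation of the right side of \eqref{eq:R} is
\[
\lesssim n^{d-1/4}+n^d\sum_{T\in\cT}T^{-q/(2k)}\lesssim n^{d-1/4}+n^{d-q/(8k)}.
\]
On $\Omega$ we insert \eqref{eq:R} into \eqref{eq:Jupper}, and outside $\Omega$ we use $J\le n^d$. With \eqref{eq:b} and the choice of $r$, this gives
\[
\EE J\le\frac{n^d}{n-1}+\frac{Kn^d}{\log n}+K(\log n)^K\big(n^{d-1/4}+n^{d-q/(8k)}\big)=o(n^d).
\]
This contradicts \eqref{eq:Jlower} and proves Theorem \ref{thm:main}.\qed

\section{Proof of Corollary \ref{cor:main}}

We first note that $\eta$ is mixing under translations. Let $W$ be a ball, and consider two events which depend only on $\eta\cap[W]$. The first event and the translate of the second by $x$ are conditionally independent given that $\eta$ has no flat in $[W]\cap[W+x]$. By Lemma \ref{lem:two}, the probability of this condition tends to one as $\|x\|\to\infty$. Mixing for general events follows by approximation.

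In particular, the existence of an unbounded component has probability zero or one. If $\vartheta(u)=0$, then almost surely no rational point lies in an unbounded component, so there is none. Together with Theorem \ref{thm:main}, this proves (i).

By Theorem \ref{thm:main}, $\PP(0\leftrightarrow x)$ is the sum of two terms. The first is the probability that both $0$ and $x$ lie in unbounded components, and it tends to $\vartheta(u)^2$ by mixing. The second is the probability that the component of $0$ is bounded and contains $x$, and it tends to zero. This proves (ii).

For (iii) we follow van den Berg and Keane \cite{vdBK}. Take a Poisson process on $\AOp(d,k)\times(0,\infty)$ whose intensity measure is the product of $\mu$ and Lebesgue measure. Let $V_u$ be the vacant set generated by the flats with mark at most $u$. This coupling shows that $\vartheta$ is non-increasing, and it vanishes on $(u_*,\infty)$. For each $m$, the probability that $0$ is connected in $V_u$ to the boundary of $\BB(0,m)$ is continuous in $u$, because $\mu([\BB(0,m)])<\infty$. So $\vartheta$ is a decreasing limit of continuous functions. It is therefore upper semicontinuous, and hence left-continuous.

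Now let $u<u'<u_*$. By (i), $V_{u'}$ almost surely has an unbounded component $U$, and this is contained in the only unbounded component of $V_u$. If $0$ lies in the latter, then there is a path in $V_u$ from $0$ to $U$. Only finitely many cylinders with mark in $(u,u']$ meet this path. Hence $0$ lies in an unbounded component of $V_v$ for all $v>u$ sufficiently close to $u$. This shows that $\vartheta(v)\to\vartheta(u)$ as $v\downarrow u$, and completes the proof.\qed

\begin{remark}\label{rem:positive}
If $q\ge3$, then $u_*>0$. As in \cite{TW}, we see this by restricting to a two-dimensional linear subspace $P$. For $L\in\GOp(d,k)$ let $s_1\ge s_2$ be the singular values of the orthogonal projection $\pi:P\to L^\perp$, which lie in $(0,1]$ for $\nu$-almost all $L$. Write $y\in L^\perp$ as $\pi x+y'$ with $x\in P$ and $y'\perp\pi P$. Then $Z(L+y)\cap P$ is empty unless $\|y'\|\le1$, and it is contained in the disc with centre $x$ and radius $1/s_2$.

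Since $\dint y=s_1s_2\,\dint x\,\dint y'$, these discs form a stationary Boolean model in $P$ with intensity proportional to $u$. The second moment of its radius distribution is a constant multiple of $\int(s_1/s_2)\,\dint\nu$, and this integral is at most $\int(s_1s_2)^{-1}\,\dint\nu$. Under $\nu$, the variable $(s_1s_2)^2$ has Wilks' distribution, that is, it is a product of two independent beta variables with parameters $(\frac q2,\frac k2)$ and $(\frac{q-1}2,\frac k2)$. So the second moment is finite for $q\ge3$. By a theorem of Penrose \cite{Penrose}, the complement of a planar Boolean model whose radii have a finite second moment has an unbounded component if the intensity is small enough. Hence $\vartheta(u)>0$ for small $u$.
\end{remark}

\end{document}
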